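\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}

\title{Pathological $\alpha_p$-quotients via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} We give an elementary proof of Posva's theorem that
isolated non-$S_3$ canonical (respectively terminal) singularities exist in
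characteristic $p$ and dimension $\max\{p,3\}$ (respectively $p+1$). All
discrepancies are bounded at once by means of a single logarithmic form,
without partial resolutions or the theory of foliations. The same estimate
yields his theorems on stable families with a non-$S_2$ special fiber, now
with smooth general fibers in every characteristic.
\end{quote}

\tableofcontents

\section{Introduction}
In positive characteristic, canonical and terminal singularities need not be
Cohen--Macaulay. Examples have been obtained from cones and from wild
$\bZ/p\bZ$-quotients \cite{Kov18,Yas19,Tot19,Tot24}, and then by Posva from
$\alpha_p$-quotients \cite{Pos25}. The purpose of this note is to give a
short and self-contained proof of Posva's main theorem:

\begin{introthm}[Theorem \ref{thm:isolated}; {\cite[Theorem 1]{Pos25}}]
\label{intro:isolated}
Over every algebraically closed field of characteristic $p>0$ there are
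isolated $\bQ$-factorial non-$S_3$ singularities which are canonical of
dimension $\max\{p,3\}$, and others which are terminal of dimension $p+1$.
\end{introthm}

We keep Posva's example, the quotient of $\bA^n$ by the vector field
$\sum_ix_i^2\partial_{x_i}$, and we recover his thresholds on $n$ for it to be
log canonical, canonical or terminal. The original proof blows up the origin
and then draws on the birational theory of $1$-foliations of \cite{Pos23}:
the characterization of log canonical $1$-foliations of rank one, the
canonicity of regular ones, and the comparison of discrepancies along an
inseparable quotient. The failure of $S_3$ is deduced from a separate
criterion. None of these results is used here.

Analogous thresholds are known for \emph{linear} actions. They were found by
Yasuda for $\bZ/p\bZ$ using motivic integration \cite{Yas19}, and by
Posva--Yasuda for $\alpha_p$ using foliations on stacky weighted blow-ups
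\cite{PY26}. Those singularities are not isolated, so they do not give
Theorem \ref{intro:isolated}. The calculation closest to ours is that of
Fan--Li \cite[\S 3]{FL26}, who resolve the $\bZ/p\bZ$-quotient of a sum of
two-dimensional Jordan blocks and compute with a top form in invariant
coordinates on the resolution. Our invariant coordinates are analogous to
theirs, but we need charts only on the smooth locus.

\medskip
Our argument also applies to one-parameter families. The first stable
families with non-$S_2$ special fibers are due to Koll\'ar \cite{Kol23a}, and
Posva found examples with milder general fibers. We prove:

\begin{introthm}[Theorem \ref{thm:families}]\label{intro:families}
Over every algebraically closed field of characteristic $p>0$ there is a
projective stable family $(\sY,\sB)\to\bA^1$ of relative dimension
$\max\{p,3\}$ whose fiber $\sY_0$ is reduced and non-$S_2$, and whose other
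fibers are smooth. The total space is normal, and both normality and
stability persist after every finite flat base-change to a normal curve. The
family $\sY\to\bA^1$ without boundary is locally stable.
\end{introthm}

This contains \cite[Theorems 2 and 3]{Pos25}. It is slightly stronger,
because for $p>2$ the general fibers of Posva's projective families have
$\mu_p$-quotient singularities. The vector field, and the use of a
supersingular elliptic curve, are taken from \cite{Pos25}. Smoothness comes
from compactifying $\bA^n$ to $(\bP^1)^n$ instead of $\bP^n$. We do not revisit
the complementary results of that paper, such as its application to moduli
stacks.

\medskip
Here is the idea. In the coordinates $y_i=1/x_i$ the vector field becomes, up
to sign, the diagonal translation $\sum_i\partial_{y_i}$. Its field of
invariants is $k(y_1^p,y_2-y_1,\dots,y_n-y_1)$, and the canonical divisor of
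the quotient can be read off from
\[
 \eta=d(y_1^p)\wedge d(y_2-y_1)\wedge\dots\wedge d(y_n-y_1).
\]
This form is a function times a logarithmic form, and a logarithmic form has
at most a simple pole along any divisor on any model. (The latter is the
familiar reason why toric pairs are log canonical.) Moreover $\eta$ is
symmetric in the $y_i$ up to sign. Given a divisorial valuation, we may
therefore assume that $y_1$ has the largest value, and the ultrametric
inequality then bounds the discrepancy.

\section{Preliminaries}

\subsection{Conventions and notations}\label{sec:conventions}
The base field $k$ is algebraically closed of characteristic $p>0$, and
varieties are integral and quasi-projective over $k$.
\begin{enumerate}
\item Let $Y$ be a normal variety and $F$ a prime divisor over $Y$, with
valuation $v$. For a $\bQ$-Cartier divisor $D$ on $Y$, we write $v(D)$ for
the coefficient of $F$ in the pullback of $D$. If $\theta\neq0$ is a rational
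top form on $Y$ and $K_Y+\Delta$ is $\bQ$-Cartier, the discrepancy of $F$ is
by definition
\begin{equation}\label{eq:discrepancy}
 a(F;Y,\Delta)=\ord_F\theta-v(\dv\theta+\Delta).
\end{equation}
The terms \emph{log canonical (lc)}, \emph{canonical} and \emph{terminal} are
as in \cite{Kol13}. Smooth varieties are terminal. The divisor of poles of a
function $f$ is denoted by $(f)_\infty$.

\item\label{conv:serre} In a Noetherian local ring satisfying $S_r$, any $r$
non-units that generate an ideal of height $r$ form a regular sequence
\cite[Proposition 1.2.10(a), Corollary 1.6.19]{BH98}.

\item\label{conv:quotient} Let $\partial$ be a vector field on a smooth
variety $X$. The \emph{quotient} $X/\partial$ is the topological space of $X$
with the sheaf of rings $\ker\partial\subset\sO_X$. This sheaf contains
$\sO_X^p$, so the Frobenius factors into finite homeomorphisms
$X\to X/\partial\to X^{(p)}$. The variety $X/\partial$ is normal, as its
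structure sheaf is the intersection of $\sO_X$ with a subfield of $k(X)$. It
is $\bQ$-factorial: if $f$ is a local equation of a prime divisor of $X$,
then $f^p$ cuts out a positive multiple of its image. The basic example is
\begin{equation}\label{eq:basic}
 (\bA^1_y\times V)/\partial_y=\bA^1_{y^p}\times V .
\end{equation}
\end{enumerate}

\subsection{Two lemmas on derivations}
Let $L$ be a function field over $k$, let $\partial$ be a $k$-derivation of
$L$, and let $K\supset L^p$ be its kernel. We extend every divisorial
valuation $v\colon K^\times\to\bZ$ to $L$ by the formula $v(f)=v(f^p)/p$.
Thus
\[
 v(K^\times)=\bZ\quad\text{and}\quad v(L^\times)\subset\tfrac1p\bZ .
\]
Let $(y_i)$ be finitely many distinct elements of $L$ with $\partial y_i=1$.
Then $y_j^p$ and $y_i-y_j$ lie in $K$, and we can define a differential form
of $K/k$ by
\begin{equation}\label{eq:eta}
 \eta=d(y_j^p)\wedge\bigwedge_{i\neq j}d(y_i-y_j).
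\end{equation}

\begin{lemma}\label{lem:log}
Up to sign, $\eta$ is independent of $j$. Let $\theta$ be either $\eta$ or
$\eta\wedge ds/s$ with $s\in K^\times$, and assume that it is a non-zero top
form. Then for every prime divisor $F$ on a normal model of $K$, with
valuation $v$, and for every index $j$, we have
\[
 \ord_F\theta+1\ \geq\ p\,v(y_j)+\sum_{i\neq j}v(y_i-y_j).
\]
\end{lemma}
\begin{proof}
We have $d(y_i^p)=d(y_j^p)$, since $y_i^p-y_j^p=(y_i-y_j)^p\in K^p$. The
families $(y_i-y_j)_{i\neq j}$ for two values of $j$ differ by an invertible
integer matrix. This proves the first assertion.

Dividing $\theta$ by $y_j^p\prod_{i\neq j}(y_i-y_j)$ gives, up to sign, a
wedge product of forms $df/f$ with $f\in K^\times$. Write $f=u\pi^e$, where
$\pi$ is a uniformizer and $u$ is a unit at the generic point of $F$. Then
$df/f=du/u+e\,d\pi/\pi$. Since $d\pi\wedge d\pi=0$, the wedge product has at
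most a simple pole along $F$.
\end{proof}

The second lemma is an elementary version of a known obstruction to depth;
compare \cite{Fog81} for cyclic groups and \cite{AA86} for vector fields. Its
proof adapts the classical three-term relation among modular vector
invariants, for which see \cite{CGHSW99}.

\begin{lemma}\label{lem:depth}
Let $(A,\fm)$ be a regular local ring and $\partial$ a derivation of $A$ with
$\partial A\subset\fm$ and kernel $R$. For $i=1,2,3$, let
$0\neq f_i\in R\cap\fm$ and $y_i\in\Frac A$ satisfy $\partial y_i=1$ and
$f_iy_i\in A$. If $f_1$ and $f_2$ are coprime in $A$, then $f_1,f_2,f_3$ is
not a regular sequence in $R$.
\end{lemma}
\begin{proof}
The elements $g_{ij}=f_if_j(y_i-y_j)$ lie in $R$ and satisfy
\[
 f_3g_{12}+f_1g_{23}+f_2g_{31}=0.
\]
If the sequence were regular, we could write $g_{12}=f_2a_1-f_1a_2$ with
$a_1,a_2\in R$. Put $h=y_1-a_1/f_1=y_2-a_2/f_2$. Both $f_1h$ and $f_2h$ lie
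in $A$, hence $h\in A$. But $\partial h=1\notin\fm$, a contradiction.
\end{proof}

\section{Isolated non-$S_3$ quotient singularities}\label{sec:isolated}
Let $n\geq2$, and let $P=(\bP^1)^n$ have coordinates $y_1,\dots,y_n$. We put
$x_i=1/y_i$ and write $\bA^n\subset P$ for the chart with coordinates
$x_1,\dots,x_n$. Consider the vector field
\[
 \partial=\sum_{i=1}^n\partial_{y_i}=-\sum_{i=1}^nx_i^2\partial_{x_i}
 \quad\text{on }P.
\]

\begin{theorem}\label{thm:isolated}
Let $Y=\bA^n/\partial$, and let $\mathbf 0\in Y$ be the image of the origin.
\begin{enumerate}
\item $Y$ is normal and $\bQ$-factorial, and its singular locus is
$\{\mathbf 0\}$.
\item For $n\geq3$, the ring $\sO_{Y,\mathbf 0}$ is not $S_3$.
\item $Y$ is lc if and only if $n\geq p-1$, canonical if and only if
$n\geq p$, and terminal if and only if $n\geq p+1$.
\end{enumerate}
\end{theorem}

Theorem \ref{intro:isolated} follows by taking $n=\max\{p,3\}$ and $n=p+1$.
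It requires only the first three steps of the proof.

\begin{proof}
Normality and $\bQ$-factoriality were noted in
\S\ref{sec:conventions}(\ref{conv:quotient}).

\medskip
\textsc{Step 1: The canonical divisor.}
The functions $y_j$ and $y_i-y_j$ $(i\neq j)$ identify the open set
$U_j=\{y_j\neq\infty\}\subset P$ with $\bA^1\times(\bP^1)^{n-1}$, and
$\partial$ with the derivative along the first factor. By \eqref{eq:basic},
\[
 U_j/\partial=\bA^1\times(\bP^1)^{n-1}
 \quad\text{with coordinates } y_j^p,\ (y_i-y_j)_{i\neq j}.
\]
The $U_j$ cover all of $P$ except the origin of $\bA^n$, so
$Y\setminus\{\mathbf 0\}$ is smooth.

On $U_j/\partial$, the form $\eta$ of \eqref{eq:eta} has a double pole along
each divisor $\{y_i-y_j=\infty\}$, and no other zeros or poles. The function
$y_i^p=y_j^p+(y_i-y_j)^p$ has a pole of order $p$ along this divisor, and no
other pole. As $n\geq2$, we conclude that
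$\dv\eta=-\frac2p\sum_i(y_i^p)_\infty$ on $P/\partial$. On $Y$ this reads
$\dv\eta=-\frac2p\dv(x_1^p\cdots x_n^p)$. So for a divisor $F$ over $Y$ with
valuation $v$, formula \eqref{eq:discrepancy} becomes
\begin{equation}\label{eq:a}
 a(F;Y)=\ord_F\eta+2\sum_{i=1}^nv(x_i).
\end{equation}

\medskip
\textsc{Step 2: Lower bound on the discrepancies.}
Assume that $n\geq p-1$. By Step 1 we need only consider divisors $F$ with
center $\mathbf 0$, so that $v(x_i)\geq1/p$ for all $i$. After renumbering,
$m=v(x_1)$ is the smallest of the $v(x_i)$. For $i\geq2$ put
\[
 e_i=2v(x_i)+v(y_i-y_1).
\]
Since $v(y_i-y_1)\geq-v(x_i)$, we have $e_i\geq v(x_i)\geq m$. By
\eqref{eq:a} and Lemma \ref{lem:log} with $j=1$,
\[
 a(F;Y)+1\ \geq\ (2-p)m+\sum_{i=2}^ne_i
 \ =\ (n+1-p)m+\sum_{i=2}^n(e_i-m).
\]
If $m\geq1$, this gives $a(F;Y)\geq n-p$.

Suppose that $m<1$. An equality $e_i=m$ would force $v(x_i)=m$ and
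$v(y_i-y_1)=-m\notin\bZ$, which is impossible because $y_i-y_1\in k(Y)$. Hence
$e_i-m\geq1/p$ for every $i\geq 2$, and the right-hand side is at least
$(n+1-p)/p+(n-1)/p$. In both cases
\[
 a(F;Y)\ \geq\ \min\Big\{n-p,\ \frac{2(n-p)}{p}\Big\}.
\]
Thus $Y$ is lc for $n\geq p-1$, canonical for $n\geq p$ and terminal for
$n\geq p+1$.

\medskip
\textsc{Step 3: Failure of $S_3$.}
Let $n\geq3$. The elements $f_i=x_i^p$ $(i=1,2,3)$ generate an ideal of
height $3$ in $\sO_{Y,\mathbf 0}$. By Lemma \ref{lem:depth}, applied to
$A=\sO_{\bA^n,0}$, they do not form a regular sequence. So
$\sO_{Y,\mathbf 0}$ is not $S_3$, by \S\ref{sec:conventions}(\ref{conv:serre}).

\medskip
\textsc{Step 4: Sharpness.}
By Step 1, the field $k(Y)$ is generated by
\[
 s=\frac1{y_2-y_1},\qquad u_1=(sy_1)^p,\qquad
 u_i=s(y_i-y_1)\quad(3\leq i\leq n).
\]
Let $F$ be the divisor $\{s=0\}$ of the affine space with these coordinates.
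As functions of the $x_i$, the element $s$ is homogeneous of degree $1$ and
the $u_i$ are homogeneous of degree $0$. So the valuation $v$ of $F$ is the
order of vanishing at the origin of $\bA^n$: it has center $\mathbf 0$, and
$v(x_i)=1$ for all $i$. Substituting in \eqref{eq:eta} gives
\[
 \eta=\pm s^{-n-p}\,du_1\wedge ds\wedge du_3\wedge\dots\wedge du_n,
\]
so $a(F;Y)=n-p$ by \eqref{eq:a}. This proves the ``only if'' statements.
Finally, $\mathbf 0$ is a singular point: for $n\geq3$ by Step 3, and for
$n=2$ because $a(F;Y)\leq0$.
\end{proof}

\section{Stable families with a non-$S_2$ special fiber}
We use the terminology of \cite[Chapter 2]{Kol23b}, as in \cite{Pos25}. Let
$\sY\to C$ be a flat morphism from a normal variety to a smooth curve, with
geometrically reduced fibers, and let $\sB$ be an effective $\bQ$-divisor.
They form a \emph{family of pairs} if the support of $\sB$ contains no
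component of a fiber, and no singular codimension one point of a fiber. The
family is \emph{locally stable} if $(\sY,\sB+\sY_c)$ is lc for all closed
points $c\in C$. It is \emph{stable} if moreover it is proper and $K_\sY+\sB$
is ample over $C$.

\begin{theorem}\label{thm:families}
For every $N\geq\max\{p,3\}$ there is a projective family of pairs
$(\sY,\sB)\to\bA^1$ of relative dimension $N$ such that:
\begin{enumerate}
\item $\sY_t$ is smooth for $t\neq0$;
\item $\sY_0$ is reduced and is not $S_2$;
\item for every finite flat morphism $C\to\bA^1$ from a normal curve,
including the identity, $\sY_C$ is normal and $\bQ$-factorial and
$(\sY_C,\sB_C)\to C$ is stable.
\end{enumerate}
In particular $\sY_C\to C$ is locally stable.
\end{theorem}

\begin{proof}
Put $n=N-1$, so that $n\geq2$ and $n\geq p-1$. Let $P$, $x_i$ and $y_i$ be as
in \S\ref{sec:isolated}.

\medskip
\textsc{Step 1: Construction.}
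Let $E$ be a supersingular elliptic curve and $\delta\neq0$ an invariant
vector field on it. Then $\delta$ vanishes nowhere and $\delta^p=0$
\cite[\S 12.4]{KM85}. Put $Z=P\times E$ and
\[
 \sY=(Z\times\bA^1_t)/\partial,\qquad\text{where now}\quad
 \partial=\sum_{i=1}^n\partial_{y_i}+t\delta .
\]
As $\partial t=0$, there is a finite morphism
$\rho\colon\sY\to Z^{(p)}\times\bA^1$. So the variety $\sY$ is projective and
flat over $\bA^1$. Kernels commute with flat base-change, hence
$\sY_C=(Z\times C)/\partial$, where $t$ is regarded as a function on $C$. In
particular $\sY_C$ is normal and $\bQ$-factorial.

On each of the $N$ factors of $Z^{(p)}$ choose $r$ distinct points, avoiding
the points $y_i^p=\infty$. Let $H_r\subset Z^{(p)}$ be the sum of their
preimages, and put
\[
 \sB=\tfrac1p\,\rho^*(H_r\times\bA^1).
\]
The divisor $H_1$ is ample and $H_r$ is numerically equivalent to $rH_1$. We
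may therefore fix $r$ so large that $K_\sY+\sB$ is ample over $\bA^1$.

\medskip
\textsc{Step 2: Charts.}
Fix a closed point $\xi\in Z\times C$, lying over $e\in E$ and $c\in C$, and
let $s$ be a uniformizer at $c$. Translating the $y_i$ by constants does not
change $\partial$, so we may assume that $y_i(\xi)\in\{0,\infty\}$ for
$1\leq i\leq n$.

There is a uniformizer $w$ at $e$ with $\delta w=1$. Indeed, take any
uniformizer $z$ and let $g=\delta^{p-2}(z^{p-1})\in(z)$. Then
$\delta g\equiv(p-1)!\,(\delta z)^{p-1}$ modulo $z$, so $\delta g$ is a unit.
As $\delta^2g=0$, we can take $w=g/\delta g$.

Put $y_0=w/t$, so that $\partial y_0=1$. Let $\eta$ be the form
\eqref{eq:eta} attached to $y_0,\dots,y_n$, and let
$\theta=t\,\eta\wedge ds/s$. We claim that $\sY_C\to C$ is smooth outside
\[
 S=\{y_1=\dots=y_n=\infty,\ t=0\},
\]
and that in a neighbourhood of $\xi$ in $\sY_C$ we have
\begin{equation}\label{eq:theta}
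 \dv\theta=-\frac2p\sum_{i=1}^n(y_i^p)_\infty-\sY_c .
\end{equation}
An \'etale morphism $X'\to X$ compatible with vector fields induces an
\'etale morphism of the quotients, because $X'=X\times_{X^{(p)}}X'^{(p)}$ and
kernels commute with flat base-change. To prove the claim we may thus replace
$(E,\delta)$ by $(\bA^1_w,\partial_w)$. The complement of $S$ is then covered
by the following charts, with the indicated coordinates over $C$:
\begin{itemize}
\item $\{y_j\neq\infty\}\cong\bA^1\times(\bP^1)^{n-1}\times\bA^1\times C$ for
$1\leq j\leq n$, with coordinates $y_j$, the $y_i-y_j$ for $i\neq0,j$, and
$w-ty_j$;
\item $\{t\neq0\}\cong\bA^1\times(\bP^1)^n\times(C\setminus\{t=0\})$, with
coordinates $y_0$ and the $y_i-y_0$ for $i\neq0$.
\end{itemize}
On each chart $\partial$ is the derivative along the first factor, so the
quotient is given by \eqref{eq:basic} and is smooth over $C$. Since
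$t\,d(y_0-y_j)\wedge ds=d(w-ty_j)\wedge ds$, the form $\theta$ is, up to a
unit, the wedge product of $ds/s$ with the differentials of the coordinates
of the quotient chart. As $S$ has codimension $n+1$, formula \eqref{eq:theta}
follows just as in Step 1 of the proof of Theorem \ref{thm:isolated}.

\medskip
\textsc{Step 3: The fibers.}
Step 2 gives (1). The fiber $\sY_0$ is $S_1$, being a Cartier divisor on a
normal variety, and it is smooth outside a subset of codimension $n\geq2$.
Hence it is reduced. The support of $\sB_C$ contains no fiber, and the fibers
are irreducible, so $(\sY_C,\sB_C)\to C$ is a family of pairs. Moreover
$K_{\sY_C/C}$ is the pullback of $K_{\sY/\bA^1}$, since this holds outside
$S$. Thus $K_{\sY_C}+\sB_C$ is ample over $C$.

Now take $C=\bA^1$ and $\xi\in S$, so that $\partial$ vanishes at $\xi$. If
$\sY_0$ were $S_2$, then $x_1^p,x_2^p$ would be a regular sequence in
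$\sO_{\sY,\xi}/(t)$, and $t,x_1^p,x_2^p$ would be one in $\sO_{\sY,\xi}$. This
contradicts Lemma \ref{lem:depth}, applied with the functions $y_0,y_1,y_2$.
So (2) holds.

\medskip
\textsc{Step 4: Local stability.}
We return to an arbitrary $C$ and $\xi$. It suffices to show that
$(\sY_C,\sB_C+\sY_c)$ is lc at $\xi$, where $c$ is the image of $\xi$: the
other fibers do not pass through $\xi$, and removing $\sY_c$ from the
boundary cannot decrease discrepancies.

Let $F$ be a divisor over $\sY_C$ whose center contains $\xi$, with valuation
$v$. Put $b_i=v(y_i)$ for $0\leq i\leq n$, and choose $j$ such that $b=b_j$
is maximal. Then $v(y_i-y_j)\geq b_i$ and $v(t)+b_0=v(w)$, so Lemma
\ref{lem:log} gives
\[
 \ord_F\theta+1\ \geq\ v(t)+pb+\sum_{i\neq j}b_i
 \ =\ v(w)+(p-1)b+\sum_{i=1}^nb_i .
\]
Near $\xi$, the divisor $p\sB_C$ is at most the divisor of
$w^p\prod y_i^p$, the product being over those $i\geq1$ with $y_i(\xi)=0$.
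For these indices $b_i\geq0$, and for the other $i\geq1$ we have $b_i\leq0$.
Together with \eqref{eq:theta}, this gives
\[
 v(\dv\theta+\sB_C+\sY_c)\ \leq\ v(w)+\sum_{i=1}^n\big(b_i+\min\{b_i,0\}\big).
\]
We subtract and use $b_i\leq b$:
\[
 a(F;\sY_C,\sB_C+\sY_c)+1\ \geq\ (p-1)b-n\min\{b,0\}.
\]
The right-hand side is non-negative because $n\geq p-1$. This proves (3). The
last assertion follows, since $\sB_C$ is effective and $\bQ$-Cartier.
\end{proof}

\begin{remark}
The properness of $E$ serves only for projectivity and ampleness. The rest of
the proof works for any smooth curve with a nowhere vanishing vector field
$\delta$ such that $\delta^p=0$. Taking an open subset of $\bA^1$, and
base-changing by $t\mapsto t^m$, we recover the affine families of
\cite[\S 4.1]{Pos25}.
\end{remark}

\end{document}
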